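\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\TEx}{T_{exit}}
\newcommand{\Lloc}{L^2_{loc}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Dichotomy Near Unstable Branches\\ of NLS Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

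\begin{abstract}
Consider a branch of NLS solitons with one unstable direction. Combet, Tsai and
Zwiers showed that a solution starting close to the branch either moves away from
it in a local norm or converges to one of its members at an algebraic rate. We
reprove their theorem, for the same dimensions and nonlinearities and with the same
rate, by one bootstrap on one norm. Escape and convergence both follow from the
resulting inequality. The Buslaev--Perelman estimate, which the original proof
quotes, is derived directly from the dispersive hypothesis.
\end{abstract}

\section{Introduction}

\subsection{The equation and its solitons}

Let $N\ge2$, and consider the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u-V_0(x)u+g(u)=0,\qquad u(0)=u_0\in H^1(\R^N),
\end{equation}
where $g(u)=f(|u|^2)u$ with $f$ real. The function $g$ is $C^1$, is $C^2$ away from
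the origin, and satisfies
\begin{equation}\label{g}
g(0)=0,\qquad Dg(0)=0,\qquad |D^2g(u)|\lesssim|u|^{m_1-2}+|u|^{m_2-2},
\end{equation}
where $1<m_1\le m_2<\infty$ and $(N-2)m_2<N+2$. The real potential $V_0$, possibly
zero, is smooth and localized. Of its localization we use only that
$V_0\in L^{N/2}$ and $V_0\to0$ at infinity.

By the standard local theory \cite{Kato,Caz}, there is a maximal solution
$u\in C([0,T_{\max});H^1)\cap C^1([0,T_{\max});H^{-1})$, whose $H^1$ norm tends to
infinity if $T_{\max}<\infty$. It conserves the mass and the energy,
\[
\frac12\int|u|^2\qquad\text{and}\qquad
\frac12\int\big(|\nabla u|^2+V_0|u|^2\big)-\int G(|u|),\qquad G(s)=\int_0^sg.
\]
A soliton is a solution $e^{i\omega t}\phi_\omega(x)$ with $\phi_\omega>0$, so that
\begin{equation}\label{profile}
(-\Delta+V_0+\omega)\phi_\omega=g(\phi_\omega).
\end{equation}
Combet, Tsai and Zwiers \cite{CTZ} described all solutions that start near an
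unstable branch of solitons, and our purpose is to give a simpler proof of their
result. As in their work, translations are excluded, either by the potential or by
a symmetry. In the latter case all function spaces below consist of radial, or of
even, functions.

The hypotheses and the theorem are recalled in Section \ref{S-assume}, and Section
\ref{S-context} compares the proof with earlier work. Section \ref{S-prep} sets up
the decomposition and the linear estimates. Section \ref{S-conv} contains the
bootstrap and the convergence case, and Section \ref{S-esc} the escape case.

\subsection{Assumptions \& Main Result}\label{S-assume}

We write $\inner vw=\operatorname{Re}\int v\bar w$,
$\norm{\cdot}_r=\norm{\cdot}_{L^r}$, $\frac1r+\frac1{r'}=1$,
$\bka t=(1+t^2)^{1/2}$, and
\[
\sigma_r=N\Big(\frac12-\frac1r\Big),\qquad p=m_2+1,\qquad m_0=\min\{2,m_1\}.
\]
A prime on $\phi=\phi_\omega$ stands for $\partial_\omega$. Let $J$ be
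multiplication by $-i$. The linearization of \eqref{NLS} at the soliton is
generated by the real-linear operator
\[
H=H_\omega=J\calL,\qquad \calL=-\Delta+V_0+\omega-Dg(\phi_\omega),
\]
whose spectrum is understood as that of its complexification. The hypotheses of
\cite{CTZ}, for $\omega$ in an open interval $\calI$, are the following.

\begin{enumerate}
\item The map $\omega\mapsto\phi_\omega\in H^1$ is $C^2$, and $\phi_\omega$ decays
exponentially, together with its derivatives in $\omega$ and $x$.

\item The discrete spectrum of $H$ consists of $0$, with multiplicity two, and two
simple eigenvalues $\pm e_+$, $e_+>0$, whose eigenfunctions $Y_\pm$ decay
exponentially. The rest of the spectrum is imaginary, stays away from $0$, and
carries no eigenvalue or resonance. Moreover $\inner{\phi}{\phi'}\ne0$.

\item The exponents satisfy
\[
m_1>1+\frac2N(1+\sigma_p),\qquad m_1>1+\frac2N\Big(1+\frac2{m_0+1}\Big).
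\]
These conditions allow one to fix, as in \cite[Section 2.7]{CTZ}, an exponent
$q\ge p$ with
\begin{equation}\label{q}
\frac2{m_0+1}<\sigma_q<\min\Big\{1,\ \frac N2(m_1-1)-1\Big\}.
\end{equation}

\item Let $P$ be the projection onto the continuous spectral subspace of $H$, and
let $S(t)=e^{tH}P$. For $r=p,q$ and $t>0$,
\begin{equation}\label{disp}
\norm{S(t)v}_r\lesssim|t|^{-\sigma_r}\norm v_{r'}.
\end{equation}
\end{enumerate}

All of this is assumed uniformly on $\calI$. Thus $\omega$, $e_+$ and
$|\inner\phi{\phi'}|$ have positive lower bounds, and the constants in
\eqref{disp} and in the exponential decay do not depend on $\omega$, the
eigenfunctions being normalized as in Section \ref{S-lin}. Note that $\calI$ is
then bounded, since $\norm{\phi_\omega}_2^2$ is bounded and its derivative stays
away from zero.

The theorem involves a local norm, which is left unspecified in \cite{CTZ}. We let
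$\norm\cdot_{\Lloc}$ be any fixed seminorm such that
\begin{equation}\label{loc}
\norm v_{L^2(B_R)}\lesssim\norm v_{\Lloc}\lesssim\norm v_q,\qquad B_R=\{|x|<R\},
\end{equation}
where $R$ is a large radius determined by the branch. This includes $L^2(B_R)$
itself, the uniformly local $L^2$ norm, and the $L^2$ norms with weights
$e^{-a|x|}$, $a>0$, or $\bka x^{-s}$, $s\ge1$. Remark \ref{R-ball} shows that small
balls may be used as well.

\begin{theorem}[{\cite[Theorem 1.1]{CTZ}}]\label{T-main}
Under these assumptions there are constants $\overline{\alpha_0},C>0$, depending
only on the equation, the branch and the local norm, with the following property.
Let $0<\alpha_0\le\overline{\alpha_0}$, $\theta_0\in\R$ and $\omega_0\in\calI$, and
suppose that
\[
\dist(\omega_0,\partial\calI)>C\alpha_0,\qquad
0<\alpha:=\norm{u_0-e^{i\theta_0}\phi_{\omega_0}}_{H^1\cap L^1}<\alpha_0.
\]
Then one of the following holds.
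\begin{enumerate}
\item \textbf{(Escape)} There are $\TEx\in(0,T_{\max})$, $\theta_+\in[0,2\pi]$ and
$\omega_+\in\calI$ with $|\omega_+-\omega_0|\le C\alpha_0$ and
\[
\norm{u(\TEx)-e^{i\theta_+}\phi_{\omega_+}}_{\Lloc}
=\inf_{\omega\in\calI,\,\theta\in\R}\norm{u(\TEx)-e^{i\theta}\phi_\omega}_{\Lloc}
\ge2\alpha_0.
\]
\item \textbf{(Convergence)} $T_{\max}=\infty$, and there are a continuous function
$\theta(t)$ and $\omega_+\in\calI$ with $|\omega_+-\omega_0|\le C\alpha$ and
\[
\norm{u(t)-e^{i\theta(t)}\phi_{\omega_+}}_p\le C\alpha\bka t^{-\mu}
\quad\text{for all }t\ge0,\qquad\mu=\min\{\sigma_p,\,m_0\sigma_q-1\}>0.
\]
\end{enumerate}
\end{theorem}

\subsection{Context and Method}\label{S-context}

The combination of modulation with dispersive estimates goes back to Soffer and
Weinstein \cite{SW} and to Buslaev and Perelman \cite{BP}; see the survey
\cite{CM}. Near unstable solitons, the following results are the closest to Theorem
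\ref{T-main}.
\begin{enumerate}
\item The cubic equation in $\R^3$.

Schlag \cite{Sch} and Beceanu \cite{Bec} constructed center-stable manifolds, and
Nakanishi and Schlag \cite{NS} classified the radial solutions with energy slightly
above that of the ground state.

\item Smooth nonlinearities in $\R^3$.

Maeda and Yamazaki \cite{MY} proved a dichotomy for radial $H^1$ data, allowing an
internal mode. There the exit is measured in $H^1$, and convergence comes without a
rate.
\end{enumerate}
These results do not contain Theorem \ref{T-main}, and the only earlier proof of it
known to us is the original one. That proof splits the error into stable, unstable
and dispersive parts along a moving spectral frame. It runs a bootstrap with three
hypotheses until the unstable coefficient reaches $\alpha\bka t^{-1}$. A second
bootstrap, with five hypotheses, then follows the exponential growth of that
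coefficient. We keep from \cite{CTZ} the exponents $p,q$ and the interpolation with
$L^2$, and we simplify the argument in three ways.

First, we do not prove that anything grows. If the error $\epsilon$ has $L^q$ norm
at most $\beta$ on $[0,T]$, where $\alpha\ll\beta\ll1$, we show that
\begin{equation}\label{key}
\norm{\epsilon(t)}_q\lesssim\alpha\bka t^{-\sigma_q}+\beta e^{-\kappa(T-t)},
\qquad0\le t\le T,
\end{equation}
for a fixed $\kappa>0$. If the level $\beta$ is never reached, we let $T\to\infty$.
If it is reached, the same estimates show that the unstable mode dominates the error
at that time. The second term in \eqref{key} comes from integrating the unstable
mode backward in time. This is the classical Lyapunov--Perron device, which is also
used in \cite{Sch,Bec}.

Second, we estimate the whole of $\epsilon(t)$ with the operator frozen at the same
time $t$. Freezing the operator is an idea of Buslaev and Perelman. In the present
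form it requires no derivatives of eigenfunctions and no comparison of spectral
projections. We also need only that $\norm\epsilon_2$ is bounded, not that it is
small.

Third, the phase correction is handled by replacing $J$ with an operator that
commutes with the linear flow. This idea, and the comparison of free and perturbed
resolvents behind it, are due to Buslaev and Perelman \cite{BP}; see also
\cite{BS,Cuc}, and \cite[Lemma 3.5]{CT}, where the operator is defined through wave
operators. The corresponding estimate is quoted in \cite{CTZ}. We observe that the
version needed here follows quickly from \eqref{disp}. Beyond the assumptions, the
proof therefore uses only the local theory and textbook analysis.

\section{Decomposition and Linear Estimates}\label{S-prep}

Section \ref{S-lin} collects the properties of $H$. Sections \ref{S-mod} and
\ref{S-time} introduce the modulation parameters and the exit time, and Sections
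\ref{S-BP} and \ref{S-linest} treat the linear equation with a variable phase.
Implicit constants depend only on the equation, the branch and the local norm. We
fix $\kappa>0$ with $e_+\ge2\kappa$ on $\calI$, abbreviate $\sigma=\sigma_q$, and
define $k$ by
\begin{equation}\label{k}
k\sigma=\min\Big\{\frac N2(m_1-1)-\sigma,\ (m_0+1)\sigma-1\Big\}.
\end{equation}
By \eqref{q},
\begin{equation}\label{arith}
\tfrac12<\sigma<1<k\sigma,\qquad1<k<m_0\le2.
\end{equation}

\subsection{Linearized Operator}\label{S-lin}

Write $H=H_0+W$, where $H_0=J(-\Delta+\omega)$ and $W=J(V_0-Dg(\phi))$. Since $W$ is
bounded, $H$ generates a group on $L^2$. Complex conjugation anticommutes with $H$
and commutes with $P$, so \eqref{disp} also holds for $t<0$. As in \cite{CTZ}, we
take $Y_-=\overline{Y_+}$ and $\inner{Y_+}{iY_-}=1$. Put $Z_\pm=\pm iY_\mp$. From
\eqref{profile} and $H^*=-\calL J$,
\[
H(i\phi)=0,\quad H\phi'=i\phi,\qquad
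H^*\phi=0,\quad H^*(i\phi')=\phi,\quad H^*Z_\pm=\pm e_+Z_\pm.
\]
In particular $Z_+$ is orthogonal to $i\phi$ and $\phi'$. If
\begin{equation}\label{orth}
\inner v\phi=\inner v{i\phi'}=0,
\end{equation}
then $v$ has no component in the generalized kernel, so that
\begin{equation}\label{split}
v=\inner v{Z_+}Y_++\inner v{Z_-}Y_-+Pv.
\end{equation}

Call an operator \emph{localizing} if it is bounded from $L^r$ to $L^s$ whenever
$q'\le s\le r\le q$, uniformly in $r$, $s$ and $\omega$. This property is preserved
by composition, on either side, with operators bounded on every $L^r$,
$q'\le r\le q$. The finite-rank operator $1-P$ is localizing. By H\"older's
inequality, so is multiplication by a function in $L^{N/2}\cap L^\infty$, because
$\frac1{q'}-\frac1q=\frac{2\sigma}N<\frac2N$. Hence $W$ is localizing.

\begin{lemma}\label{L-W}
The operator $\partial_\omega W$ is localizing.
\end{lemma}

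\begin{proof}
By \eqref{g}, $|\partial_\omega W|\lesssim\phi^{m_0-2}|\phi'|$, which settles the
case $m_0=2$. Otherwise fix $a\in(2-m_0,1)$. It suffices to show that
$|\phi'|\lesssim\phi^a$. Let $L_+=-\Delta+V_0+\omega-g'(\phi)$, so that
$L_+\phi'=-\phi$. From $-\Delta\phi^a\ge-a\phi^{a-1}\Delta\phi$ and
\eqref{profile},
\[
L_+\phi^a\ge\big((1-a)\omega-o(1)\big)\phi^a\qquad\text{as }|x|\to\infty.
\]
Outside a large fixed ball, therefore, $L_+\phi^a\gtrsim\phi$ and the potential of
$L_+$ is positive. On that ball $\phi\gtrsim1$ by Harnack's inequality, since
$\norm\phi_2\gtrsim1$ and $\phi$ decays uniformly. For a large constant $C'$, the
functions $C'\phi^a\pm\phi'$ are thus nonnegative on the ball, are supersolutions
outside it, and vanish at infinity. By the maximum principle they are nonnegative
everywhere.
\end{proof}

The nonlinear remainder is $\calN(v)=g(\phi+v)-g(\phi)-Dg(\phi)v$.

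\begin{lemma}\label{L-N}
If $\norm v_2\lesssim1$ and $\norm v_q\le1$, then
\[
|\inner{J\calN(v)}{\phi}|+|\inner{J\calN(v)}{i\phi'}|\lesssim\norm v_q^{m_0},
\qquad\norm{\calN(v)}_{p'}+\norm{\calN(v)}_{q'}\lesssim\norm v_q^k.
\]
\end{lemma}

\begin{proof}
We have $\int_0^1|\phi+\tau v|^{m-2}d\tau\lesssim|v|^{m-2}$ for $1<m\le2$. So
Taylor's formula and \eqref{g} give
\[
|\calN(v)|\lesssim|v|^{m_1}+|v|^{m_2}+\sum_{j:\,m_j>2}\phi^{m_j-2}|v|^2.
\]
The first estimate follows by H\"older's inequality, since $m_2<q$. For the second,
let $r\in\{p,q\}$ and $m\in\{m_1,m_2\}$. Then
\[
mr'\le m_2p'=p\le q,\qquad m\sigma_{mr'}=\frac N2(m-1)-\sigma_r\ge k\sigma>0.
\]
Thus $2<mr'\le q$, and interpolation between $L^2$ and $L^q$ yields
$\norm v_{mr'}^m\lesssim\norm v_q^{m\sigma_{mr'}/\sigma}\le\norm v_q^k$. If $m>2$,
then $2r'<q$ and $\norm{\phi^{m-2}|v|^2}_{r'}\lesssim\norm v_q^2\le\norm v_q^k$.
\end{proof}

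\subsection{Orthogonality Conditions \& Dynamic Equations}\label{S-mod}

We write $u=e^{i\theta}(\phi_\omega+\epsilon)$ and ask that $\epsilon$ satisfy
\eqref{orth}. This means that $(\omega,\theta)$ is a zero of the $C^1$ map
\[
\Phi(t,\omega,\theta)=\big(\inner\epsilon{\phi_\omega},\inner\epsilon{i\phi_\omega'}\big),
\qquad\epsilon=e^{-i\theta}u(t)-\phi_\omega.
\]
Its Jacobian matrix in $(\omega,\theta)$ is
\begin{equation}\label{jac}
D\Phi=-\inner\phi{\phi'}\,\mathrm{Id}+O(\norm\epsilon_q).
\end{equation}
Since $\Phi(0,\omega_0,\theta_0)=O(\alpha)$, the contraction principle provides a
zero at $t=0$ with
\begin{equation}\label{init}
|\omega(0)-\omega_0|+|\theta(0)-\theta_0|+\norm{\epsilon(0)}_{H^1\cap L^1}\lesssim\alpha.
\end{equation}
By the implicit function theorem, this zero has a unique $C^1$ continuation past any
time $t<T_{\max}$ at which $\omega(t)\in\calI$ and
\[
z(t):=\norm{\epsilon(t)}_q
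\]
is small. Conservation of mass gives $\norm\epsilon_2\lesssim1$, so Lemma \ref{L-N}
applies to $\epsilon$. Equation \eqref{NLS} becomes
\begin{equation}\label{eps}
\partial_t\epsilon=H_\omega\epsilon+(\dot\theta-\omega)J(\phi+\epsilon)
-\dot\omega\phi'-J\calN(\epsilon).
\end{equation}
Now differentiate the orthogonality conditions. The term $H_\omega\epsilon$ drops
out, because $H^*\phi=0$ and $H^*(i\phi')=\phi$. What remains is
$D\Phi\,(\dot\omega,\dot\theta-\omega)=(\inner{J\calN}\phi,\inner{J\calN}{i\phi'})$.
By \eqref{jac} and Lemma \ref{L-N},
\begin{equation}\label{mod}
|\dot\omega|+|\dot\theta-\omega|\lesssim z^{m_0}.
\end{equation}

\subsection{Exit Time \& Proof Strategy}\label{S-time}

Put $\beta=K\alpha_0$. We choose first $K$ large, then $\overline{\alpha_0}$ so
small that $\beta$ is small, and finally the constant $C$ of the theorem. No
implicit constant depends on these choices.

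Call $T\in[0,T_{\max})$ \emph{admissible} if the decomposition exists on $[0,T]$,
with $\omega(t)\in\calI$ and $z(t)\le\beta$ there. Let $\TEx$ be the supremum of the
admissible times. By \eqref{init}, $z(0)<\beta$, so $\TEx>0$. We shall prove
convergence when $\TEx=\infty$ and escape when $\TEx<\infty$.

\subsection{Buslaev--Perelman Estimate}\label{S-BP}

When the frequency in \eqref{eps} is frozen, a term $\gamma(t)J\epsilon$ appears,
with $\gamma$ real. It is not localized in space, and $J$ does not commute with $H$.
The next proposition deals with it.

\begin{proposition}\label{P-A}
For each $\omega\in\calI$ there is a bounded operator $A$ on $L^2$, commuting with
$e^{tH}$, such that
\[
A=AP=PA,\qquad A^2=-P,\qquad A-J\text{ is localizing}.
\]
\end{proposition}

\begin{proof}
The restriction of $H$ to the range of $P$ has no real spectrum. Hence
$\calR(\lambda)=(\lambda-H)^{-1}P$ is bounded on $L^2$ and analytic for
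$\lambda\in\R$. For large $\lambda$,
\[
\calR(\lambda)=\int_0^\infty e^{-\lambda t}S(t)\,dt.
\]
Tested between functions in $L^2\cap L^{q'}$, the right side is analytic for all
$\lambda>0$ by \eqref{disp}, so the identity persists there. The same argument with
negative times applies to $\lambda<0$. Therefore
\begin{equation}\label{res}
\norm{\calR(\lambda)}_{L^{q'}\to L^q}\lesssim|\lambda|^{\sigma-1}.
\end{equation}
The free resolvent $\calR_0(\lambda)=(\lambda-H_0)^{-1}$ has symbol
$(\lambda+i(|\xi|^2+\omega))^{-1}$. By Mikhlin's multiplier theorem, its norm on
$L^r$ is $O(\bka\lambda^{-1})$ for $q'\le r\le q$. The resolvent identities
$\calR=\calR_0P+\calR_0W\calR$ and $\calR=P\calR_0+\calR W\calR_0$ give
\[
\calR-\calR_0P=\calR_0\,(WP+W\calR W)\,\calR_0.
\]
By \eqref{res}, this operator maps $L^r$ to $L^s$, for $q'\le s\le r\le q$, with
norm $\lesssim\bka\lambda^{-2}(1+|\lambda|^{\sigma-1})$. This bound is integrable on
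$\R$. Furthermore, $\frac1\pi\int_{-\Lambda}^\Lambda\calR_0\,d\lambda$ has symbol
$-\frac{2i}\pi\arctan\frac{\Lambda}{|\xi|^2+\omega}$, so it tends strongly to $J$ on
$L^2$. Thus the strong limit
\[
A:=\lim_{\Lambda\to\infty}\frac1\pi\int_{-\Lambda}^\Lambda\calR\,d\lambda
=J-J(1-P)+\frac1\pi\int_\R(\calR-\calR_0P)\,d\lambda
\]
exists, and $A-J$ is localizing. The relations $A=AP=PA$ and $Ae^{tH}=e^{tH}A$ are
inherited from $\calR(\lambda)$.

Finally, $A^2+1=(A-J)A+J(A-J)$ is localizing and commutes with $S(t)$. For
$v\in L^2\cap L^{q'}$, two applications of \eqref{disp} give
\[
\norm{(A^2+P)v}_q=\norm{S(t)(A^2+1)S(-t)v}_q\lesssim t^{-2\sigma}\norm v_{q'}.
\]
Letting $t\to\infty$ shows that $A^2=-P$.
\end{proof}

\subsection{Linear Estimate with a Variable Phase}\label{S-linest}

\begin{lemma}\label{L-lin}
Fix $\omega\in\calI$. Let $v\in C([0,T];H^1)$, with $v(0)\in L^1$, solve
\[
\partial_sv=Hv+\gamma(s)Jv+F,
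\]
where $\gamma\in C([0,T];\R)$ and $F\in C([0,T];L^{p'}\cap L^{q'})$. Put
$b_\pm=\inner v{Z_\pm}$ and $h=\norm F_{p'}+\norm F_{q'}+|\gamma|\norm v_q$. If
$t\in[0,T]$ and $v(t)$ satisfies \eqref{orth}, then for $r=p,q$,
\begin{align}
\norm{v(t)-b_+(t)Y_+}_r&\lesssim\bka t^{-\sigma_r}\norm{v(0)}_{H^1\cap L^1}
+\int_0^t(t-s)^{-\sigma_r}h(s)\,ds,\label{fwd}\\
|b_+(t)|&\lesssim e^{-2\kappa(T-t)}\norm{v(T)}_q
+\int_t^Te^{-2\kappa(s-t)}h(s)\,ds.\label{bwd}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $v\in C^1([0,T];H^2)$. Indeed, if $\rho_n$ are radial mollifiers,
then $\rho_n*v$ solves the same equation with source
$\rho_n*(F+Wv)-W(\rho_n*v)$, which tends to $F$ in $C([0,T];L^{p'}\cap L^{q'})$.

Pairing the equation with $Z_\pm$ gives $|\dot b_\pm\mp e_+b_\pm|\lesssim h$.
Integrating the inequality for $b_+$ backward from $T$ proves \eqref{bwd}.
Integrating the one for $b_-$ forward from $0$ bounds $|b_-(t)|$ by the right side of
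\eqref{fwd}. By \eqref{split}, it remains to estimate $Pv(t)$.

Let $U(\tau)=P\cos\tau+A\sin\tau$. By Proposition \ref{P-A}, these operators commute
with $e^{tH}$, are uniformly bounded on $L^r$, and satisfy $U'=UA$ and $U=UP$. Set
$\Gamma(s)=\int_s^t\gamma$. Differentiating $U(\Gamma(s))e^{(t-s)H}v(s)$ in $s$, we
find
\[
Pv(t)=U(\Gamma(0))S(t)v(0)
+\int_0^tU(\Gamma(s))S(t-s)\big[F+\gamma(J-A)v\big](s)\,ds.
\]
The bracket has $L^{r'}$ norm $\lesssim h(s)$. So \eqref{disp} gives the required
bound for the integral, and also for the first term when $t\ge1$. For $t\le1$,
Duhamel's formula, \eqref{disp} and the embedding $H^1\subset L^r$ give
\[
\norm{S(t)v(0)}_r
=\Big\|Pe^{tH_0}v(0)+\int_0^tS(t-s)We^{sH_0}v(0)\,ds\Big\|_r
\lesssim\norm{v(0)}_{H^1},
\]
since $W$ maps $L^2$ to $L^{r'}$ and $\sigma_r<1$.
\end{proof}

\section{Convergence Case}\label{S-conv}

We first prove \eqref{key} for every admissible $T$, whether or not $\TEx$ is
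finite. The same estimate is used in Section \ref{S-esc}.

\subsection{First Estimates}

Let $T$ be admissible and fix $t\in[0,T]$. For $s\in[0,T]$, equation \eqref{eps}
reads $\partial_s\epsilon=H_{\omega(t)}\epsilon+\gamma J\epsilon+F$, with
\[
\gamma(s)=\dot\theta(s)-\omega(t),\qquad
F(s)=(W_{\omega(s)}-W_{\omega(t)})\epsilon(s)
+\big[(\dot\theta-\omega)J\phi-\dot\omega\phi'-J\calN(\epsilon)\big](s).
\]
At the time $s=t$, the error satisfies \eqref{orth} for the frozen frequency
$\omega(t)$. So \eqref{fwd} and \eqref{bwd} hold for $v=\epsilon$, with $Y_+$ and
$Z_+$ taken at $\omega(t)$. Denote the corresponding function $h$ by $h_t$. By
\eqref{mod} and Lemmas \ref{L-W} and \ref{L-N},
\begin{equation}\label{h}
h_t(s)\lesssim z(s)^k+z(s)\Big|\int_s^tz(\tau)^{m_0}\,d\tau\Big|.
\end{equation}

\subsection{Improved Estimate}

\begin{proposition}\label{P-boot}
If $\beta$ is small and $T$ is admissible, then for $0\le t\le T$,
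\begin{gather}
z(t)\lesssim\alpha\bka t^{-\sigma}+\beta e^{-\kappa(T-t)},\label{boot}\\
|\omega(t)-\omega_0|\lesssim\beta,\qquad
\norm{\epsilon(t)-b_+(t)Y_+}_q\lesssim\alpha+\beta^k.\label{boot2}
\end{gather}
\end{proposition}

\begin{proof}
Put
\[
y(t)=\beta e^{-\kappa(T-t)},\qquad w(t)=\alpha\bka t^{-\sigma}+y(t),\qquad
M=M(T)=\max\Big\{1,\ \max_{[0,T]}\frac zw\Big\}.
\]
Since $m_0\sigma>1$ and $\alpha\le\beta$, for $0\le s_1\le s_2\le T$ we have
\begin{equation}\label{wint}
\int_{s_1}^{s_2}w^{m_0}\lesssim\alpha^{m_0}\bka{s_1}^{1-m_0\sigma}+y(s_2)^{m_0}
\lesssim\beta^{m_0}.
\end{equation}
Insert $z\le Mw$ in \eqref{h}. For $s\ge t$ this gives
\[
h_t(s)\lesssim M^3\beta^{k-1}w(s)\le M^3\beta^{k-1}e^{\kappa(s-t)}w(t).
\]
As $z(T)\le\beta$, the backward estimate \eqref{bwd} yields
\begin{equation}\label{b}
|b_+(t)|\lesssim y(t)+M^3\beta^{k-1}w(t).
\end{equation}

For $s\le t$, \eqref{wint} gives
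\[
w(s)\int_s^tw^{m_0}\lesssim\alpha^{m_0+1}\bka s^{1-(m_0+1)\sigma}
+\alpha\bka s^{-\sigma}y(t)^{m_0}+\beta^{m_0}y(s).
\]
By \eqref{h} and the definition \eqref{k} of $k$, it follows that
\begin{equation}\label{hpast}
h_t(s)\lesssim M^3\beta^{k-1}
\big(\alpha\bka s^{-k\sigma}+\bka s^{-\sigma}y(t)+y(s)\big).
\end{equation}
By \eqref{arith}, for $r=p,q$,
\begin{equation}\label{conv}
\int_0^t\frac{\bka s^{-k\sigma}}{(t-s)^{\sigma_r}}\,ds\lesssim\bka t^{-\sigma_r},\qquad
\int_0^t\frac{\bka s^{-\sigma}}{(t-s)^{\sigma}}\,ds\lesssim1,\qquad
\int_0^t\frac{y(s)}{(t-s)^{\sigma}}\,ds\lesssim y(t).
\end{equation}
Hence the forward estimate \eqref{fwd} and \eqref{init} yield
\begin{equation}\label{rest}
\norm{\epsilon(t)-b_+(t)Y_+}_q\lesssim\alpha\bka t^{-\sigma}+M^3\beta^{k-1}w(t).
\end{equation}

Adding \eqref{b} and \eqref{rest}, we obtain, with a fixed $C_1\ge1$,
\[
M(T)\le C_1\big(1+\beta^{k-1}M(T)^3\big).
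\]
If $(2C_1)^3\beta^{k-1}<1$, this excludes $M(T)=2C_1$. Now $M$ is continuous on the
interval of admissible times, because $z/w$ is jointly continuous in $(t,T)$. Also
$M(0)=1$, because $z(0)\le\beta$. Therefore $M<2C_1$, which is \eqref{boot}. The
first bound in \eqref{boot2} now follows from \eqref{init}, \eqref{mod} and
\eqref{wint}, and the second from \eqref{rest}.
\end{proof}

\subsection{Bootstrap Conclusions}

Suppose that $\TEx=\infty$, so that the solution is global. Fix $t$ and let
$T\to\infty$ in \eqref{boot} and \eqref{hpast}:
\[
|b_+(t)|\lesssim z(t)\lesssim\alpha\bka t^{-\sigma},\qquad
h_t(s)\lesssim\alpha\bka s^{-k\sigma}\quad(s\le t).
\]
Then \eqref{fwd} with $r=p$, and \eqref{conv}, give
$\norm{\epsilon(t)}_p\lesssim\alpha\bka t^{-\sigma_p}$. By \eqref{mod}, $\omega(t)$
has a limit $\omega_+$, and
$|\omega(t)-\omega_+|\lesssim\alpha^{m_0}\bka t^{1-m_0\sigma}$. With \eqref{init}
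this gives $|\omega_+-\omega_0|\le C\alpha$, so $\omega_+\in\calI$. Finally,
\[
\norm{u(t)-e^{i\theta(t)}\phi_{\omega_+}}_p
\lesssim\norm{\epsilon(t)}_p+|\omega(t)-\omega_+|\lesssim\alpha\bka t^{-\mu}.
\]
This is the convergence case of Theorem \ref{T-main}.

\section{Escape Case}\label{S-esc}

Suppose now that $\TEx<\infty$. No further estimate on the evolution is needed.

\subsection{The Solution at the Exit Time}

On $[0,\TEx)$ the solution is bounded in $L^2\cap L^q$. Since
$|G(|u|)|\lesssim|u|^{m_1+1}+|u|^{m_2+1}$ and $2<m_j+1\le q$, conservation of energy
bounds it in $H^1$. Thus $\TEx<T_{\max}$. By \eqref{mod}, $\omega(t)$ and
$\theta(t)$ have limits at $\TEx$, and $\omega(\TEx)\in\calI$ by \eqref{boot2} if
$C$ is large compared with $K$. So $\TEx$ is admissible, and the decomposition
continues past it. By maximality, $z(\TEx)=\beta$.

From now on $u$, $\omega$, $\theta$, $\epsilon$ and $b_+$ are evaluated at $\TEx$.
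By \eqref{boot2},
\begin{equation}\label{exit}
\norm\epsilon_q=\beta,\qquad
\norm{\epsilon-b_+Y_+}_q\lesssim(K^{-1}+\beta^{k-1})\beta.
\end{equation}
For $K$ large and $\beta$ small, this forces
$|\inner\epsilon{Z_+}|=|b_+|\gtrsim\beta$.

\subsection{Distance to the Branch}

Given $\tilde\omega\in\calI$ and $|\vartheta|\le\pi$, put
\[
\psi=e^{i\vartheta}\phi_{\tilde\omega}-\phi_\omega,\qquad
d=|\tilde\omega-\omega|+|\vartheta|,
\]
so that $u-e^{i(\theta+\vartheta)}\phi_{\tilde\omega}=e^{i\theta}(\epsilon-\psi)$.
Taylor's formula gives
\begin{equation}\label{taylor}
\norm\psi_q\lesssim d,\qquad
\norm{\psi-(\tilde\omega-\omega)\phi'-i\vartheta\phi}_q\lesssim d^2,
\qquad\text{and hence}\quad|\inner\psi{Z_+}|\lesssim d^2.
\end{equation}
By the uniform decay we may fix $R_0$ such that $\int_{B_{R_0}}\phi\phi'$ stays away
from zero on $\calI$. Then $\norm{\phi}_{L^2(B_{R_0})}$ and its derivative in
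$\omega$ both stay away from zero, so
\[
|\tilde\omega-\omega|\lesssim
\big|\norm{\phi_{\tilde\omega}}_{L^2(B_{R_0})}-\norm{\phi_\omega}_{L^2(B_{R_0})}\big|
\le\norm\psi_{L^2(B_{R_0})}.
\]
The identity
$(e^{i\vartheta}-1)\phi_{\tilde\omega}=\psi-(\phi_{\tilde\omega}-\phi_\omega)$ then
gives the same bound for $|\vartheta|$. For $R\ge R_0$ and
$D=\norm{\epsilon-\psi}_{L^2(B_R)}$ we thus have, with constants independent of $R$,
\begin{equation}\label{d}
d\lesssim\norm\psi_{L^2(B_{R_0})}\lesssim D+\beta.
\end{equation}

\emph{Lower bound.} If $D\le\beta$, then $d\lesssim\beta$ and
$\norm{\epsilon-\psi}_q\lesssim\beta$. Split the pairing of $\epsilon-\psi$ with
$Z_+$ at $|x|=R$, and use the exponential decay of $Z_+$ and \eqref{taylor}. For
some $c>0$,
\[
\beta\lesssim|\inner{\epsilon-\psi}{Z_+}|+|\inner\psi{Z_+}|
\lesssim D+e^{-cR}\beta+\beta^2.
\]
We fix $R$ so large that the middle term is absorbed; this is the radius in
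\eqref{loc}. For small $\beta$ we conclude that $D\gtrsim\beta=K\alpha_0$ for every
$(\tilde\omega,\vartheta)$. By \eqref{loc}, the $\Lloc$ distance from $u$ to the
branch is at least $2\alpha_0$ once $K$ is large.

\emph{The infimum is attained.} By \eqref{loc}, the choice
$(\tilde\omega,\vartheta)=(\omega,0)$ gives an $\Lloc$ distance $\lesssim\beta$. Any
choice that does at least as well has $D\lesssim\beta$, and so satisfies
$|\tilde\omega-\omega_0|\le C\alpha_0$ by \eqref{d} and \eqref{boot2}. This
inequality defines a compact subinterval of $\calI$. By continuity there is a
minimizer $(\omega_+,\theta_+)$ with $\omega_+$ in that subinterval and
$\theta_+\in[0,2\pi]$. The proof of Theorem \ref{T-main} is complete. \qed

\begin{remark}
If $0$ is the only eigenvalue of $H$, the same proof applies with $Y_\pm$ and
$b_\pm$ omitted. Then \eqref{exit} is contradictory, so only convergence occurs.
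This is \cite[Proposition 1.2]{CTZ}.
\end{remark}

\begin{remark}[Small balls]\label{R-ball}
Using unique continuation, one can replace $B_R$ in \eqref{loc} by any fixed ball
$B$. Subtract the equations \eqref{profile} for $\tilde\omega$ and $\omega$, and
test against a nonnegative bump function supported in $B$. Since $\phi\gtrsim1$ on
$B$ by Harnack's inequality, we get
$|\tilde\omega-\omega|\lesssim\norm{\phi_{\tilde\omega}-\phi_\omega}_{L^2(B)}
\le\norm\psi_{L^2(B)}$. So \eqref{d} holds on $B$, with
$D=\norm{\epsilon-\psi}_{L^2(B)}$. Letting $d\to0$ shows that $i\phi$ and $\phi'$
are uniformly independent in $L^2(B)$.

The $L^2(B)$ distance from $Y_+$ to their span is bounded below on $\calI$.
Otherwise, uniform decay and elliptic regularity let us pass to the limit along a
sequence of frequencies. For the limiting operator we obtain $Y\ne0$ with $HY=eY$,
$e>0$, which agrees on $B$ with a function annihilated by $H^2$. Then $Y=0$ on $B$.
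But an $H^2$ solution of $|\Delta Y|\lesssim|Y|$ that vanishes on a ball vanishes
identically \cite[Section XIII.13]{RS}, a contradiction. Now \eqref{exit} and
\eqref{taylor} give $D\gtrsim\beta$, and the proof ends as before.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bec} M.~Beceanu, A critical center-stable manifold for Schr\"odinger's
equation in three dimensions, \emph{Comm. Pure Appl. Math.} 65 (2012), 431--507.

\bibitem{BP} V.~S.~Buslaev and G.~S.~Perelman, On the stability of solitary waves
for nonlinear Schr\"odinger equations, \emph{Amer. Math. Soc. Transl. Ser.~2} 164
(1995), 75--98.

\bibitem{BS} V.~S.~Buslaev and C.~Sulem, On asymptotic stability of solitary waves
for nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 20 (2003), 419--475.

\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant
Lecture Notes 10, Amer. Math. Soc., 2003.

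\bibitem{CTZ} V.~Combet, T.-P.~Tsai and I.~Zwiers, Local dynamics near unstable
branches of NLS solitons, arXiv:1207.0175 (2012).

\bibitem{Cuc} S.~Cuccagna, On asymptotic stability of ground states of NLS,
\emph{Rev. Math. Phys.} 15 (2003), 877--903.

\bibitem{CM} S.~Cuccagna and M.~Maeda, A survey on asymptotic stability of ground
states of nonlinear Schr\"odinger equations II, \emph{Discrete Contin. Dyn. Syst.
Ser.~S} 14 (2021), 1693--1716.

\bibitem{CT} S.~Cuccagna and M.~Tarulli, On asymptotic stability in energy space of
ground states of NLS in 2D, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26
(2009), 1361--1386.

\bibitem{Kato} T.~Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H.
Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{MY} M.~Maeda and Y.~Yamazaki, Center stable manifold for ground states of
nonlinear Schr\"odinger equations with internal modes, arXiv:2206.08156 (2022).

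\bibitem{NS} K.~Nakanishi and W.~Schlag, Global dynamics above the ground state
energy for the cubic NLS equation in 3D, \emph{Calc. Var. Partial Differential
Equations} 44 (2012), 1--45.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV:
Analysis of Operators}, Academic Press, 1978.

\bibitem{Sch} W.~Schlag, Stable manifolds for an orbitally unstable nonlinear
Schr\"odinger equation, \emph{Ann. of Math.} 169 (2009), 139--227.

\bibitem{SW} A.~Soffer and M.~I.~Weinstein, Multichannel nonlinear scattering for
nonintegrable equations, \emph{Comm. Math. Phys.} 133 (1990), 119--146.

\end{thebibliography}

\end{document}
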